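# Exactness of the Variational Gaussian Approximation in Bayes-Optimal Learning from General Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational Gaussian approximation (VGA) of the replica method predicts learning curves without a model of the input distribution, but its error is uncontrolled. We prove that it is asymptotically exact for Bayes-optimal learning of multi-index models with a Gaussian prior, including two-layer networks with finitely many hidden units. The likelihood need not be smooth or log-concave, and the dimension is arbitrary. Apart from bounds on their norm and covariance, the inputs only need to satisfy $n\,\mathbb E(x\cdot x')^4\to0$ for two independent copies, and this condition is necessary. The free energy is the global minimum of the VGA functional over covariance matrices, also in the presence of first-order transitions. The proof combines a central limit theorem for the cavity field with an order-preserving interpolation.

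## I. Introduction

The replica method has given sharp predictions for learning from examples since the early 1990s [2]. It usually requires inputs simple enough for the quenched average to be computed in closed form. Malzahn and Opper [3] avoided this requirement for kernel machines by fitting a Gaussian trial measure to the replicated system. Takahashi [1] recently formulated their idea in parameter space. The resulting VGA keeps the data average explicit and reproduces measured learning curves of linear regression. However, Ref. [1] gives no error estimate, leaves neural networks for future work, and asks which variational parameters should be minimized and which maximized.

Rigorous results cover more restricted situations. In Bayes-optimal learning with i.i.d. input coordinates, the replica formula is known for generalized linear models [4] and for the committee machine [5]; a technical assumption in [5] can be removed by the methods of [6]. Universality theorems reduce other inputs to Gaussians or Gaussian mixtures, but they assume that projections of the input are asymptotically normal [7,8]. Camilli et al. [9] obtain variational bounds for single-layer networks and an exact formula for Gaussian mixtures. Recent results beyond universality [10,11] require convex losses and concentrated data.

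In this work we prove the VGA prediction for non-convex models without assuming independent coordinates, concentration of quadratic forms, normal projections, or a unique fixed point. The order parameter is a full covariance matrix, so the formula also covers cases where Gaussian universality fails. We work in the Bayes-optimal setting, where the data are generated by a teacher drawn from the prior.

The proof builds on adaptive interpolation [12,4] and its order-preserving matrix version [6]. It also uses two established ideas: regularizing a posterior by weak side information [13], and deducing overlap concentration from concentration of the free energy [14]. An exchange of samples for a Gaussian field appears for convex losses in [11]. Two ingredients are, to our knowledge, new. The first is a deconvolution identity that makes the cavity field Gaussian along non-Gaussian directions, extending what is known for Gaussian directions [15]. The second is an interpolation that controls an order parameter of growing dimension with a single scalar perturbation.

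Section II describes the setup and Section III derives the VGA functional. Section IV states the results, which are proved in Section V and the appendices. Section VI discusses concrete models, and Section VII concludes.

## II. Setup

The parameter $\theta\in\mathbb R^N$ has prior $\mathcal N(0,I)$. An input is a random $K\times N$ matrix $X$, independent of $\theta$, with $K$ fixed. Its label is drawn from a channel, $y\sim p(\cdot\mid X\theta)$. The channel is any fixed Markov kernel into a standard Borel space such that $I(h;y)<\infty$ for $h\sim\mathcal N(0,I_K)$. For a two-layer network, $\theta=(w_1,\dots,w_K)$ and $X=I_K\otimes x^\top$, so that $X\theta$ lists the preactivations $w_a\cdot x$.

The dataset $D_n$ consists of $n$ pairs $(X_i,y_i)$, i.i.d. given $\theta$. The posterior is the Gibbs posterior of [1] with $l=-\log p$ and $\beta=\lambda=1$. We study
$$I_n=I(\theta;D_n),\qquad \mathcal E_n=I_{n+1}-I_n .$$
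Here $I_n$ is the quenched free energy minus the entropy of the label noise. The increment $\mathcal E_n$ is the Bayes generalization error, that is, the expected Kullback–Leibler divergence between the true and the predictive label distribution.

The dimension $N$ and the law of $X$ may depend on $n$ arbitrarily. They are held fixed when we compare nearby sample sizes. Let $X'$ be an independent copy of $X$. We assume, for a constant $\kappa\ge1$:

* **(A1)** $\kappa^{-1}I_K\preceq XX^\top\preceq I_K$ almost surely.
* **(A2)** $T:=n\,\mathbb E[X^\top X]\preceq\kappa I$.
* **(A3)** $\varepsilon_n:=n\max_{|\nu|=1}\mathbb E(\nu^\top XX'^\top\nu)^4\to0$.

Monotonicity of matrix-valued functions refers to the order $\preceq$ and is not strict.

## III. Variational Gaussian Approximation

For $0\prec G\preceq I$, consider a problem with a single sample. Given $X$, draw independently
$$\omega\sim\mathcal N(0,X(I-G)X^\top),\qquad u\sim\mathcal N(0,XGX^\top),$$
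and let $y\sim p(\cdot\mid\omega+u)$. The field $\omega$ is known and $u$ is unknown. Define
$$J(G)=I(u;y\mid X,\omega),\qquad \mathcal K(G)=\tfrac12(\operatorname{tr}G-N-\log\det G),$$
$$\Phi_n(G)=\mathcal K(G)+nJ(G).\tag{1}$$
The function $J$ is also defined for singular $G$.

This is the VGA functional, as the following formal calculation shows; the proofs do not use it. Count the teacher as replica $0$, and take a centered Gaussian trial measure on $r+1$ replicas with covariance $Q^{ab}=I-G+\delta_{ab}G$. Up to a constant, the grand canonical variational free energy of [1] is
$$\tfrac12\log\det Q+n\Big(\mathbb E\int dy\prod_{a=0}^rp(y\mid X\theta^a)-1\Big)=-r\,[\mathcal K(G)+nH(y\mid X,\omega)]+O(r^2).$$
The bracket equals $\Phi_n(G)$ plus the noise entropy. Given the teacher, a student replica has mean $(I-G)\theta$, quenched covariance $G(I-G)$ and thermal covariance $G$. These are the parameters $m$, $q/n$ and $\chi/n$ of [1].

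## IV. General Results

**Theorem 1 (free energy).** Under (A1)–(A3),
$$I_n=\min_{0\prec G\preceq I}\Phi_n(G)+o(n).$$

Thus, in the Bayes-optimal setting, the correct stationary point is the global minimum over $G$.

Let $G_k$ be any minimizer of $\Phi_k=\mathcal K+kJ$. We call $G_n$ *stable* if every sequence with $\Phi_n(G_n')\le\Phi_n(G_n)+o(n)$ satisfies $\|G_n'-G_n\|_F^2=o(n)$. This excludes coexistence of phases at the given sample size, but allows other local minima.

**Theorem 2 (learning curves).** Assume (A1)–(A3).

(a) For fixed $\eta\in(0,1)$ and $j=\lfloor\eta n\rfloor$,
$$J(G_{n+j})-o(1)\le\mathcal E_n\le J(G_{n-j})+o(1).$$

(b) If $G_n$ is stable, then $\mathcal E_n-J(G_n)\to0$. Moreover, let $w$ be a bounded measurable function of the label. Then the Wasserstein distance tends to zero between the law of the Bayes prediction $\mathbb E[w(y)\mid X,D_n]$ at a fresh input and the law of $\mathbb E[w(y)\mid X,\omega]$ in the single-sample problem with $G=G_n$.

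Part (b) gives the Bayes squared error for any bounded statistic of the label, and the Bayes error of binary classification.

**Theorem 3 (necessity).** Assume (A1) and (A2), and let $y=X\theta+z$ with $z\sim\mathcal N(0,I_K)$. There are constants $c,C>0$, depending only on $\kappa$ and $K$, such that
$$\min\Phi_n-I_n\ge c\,n\varepsilon_n-C .$$
Hence, under (A1) and (A2), the formula of Theorem 1 holds for all channels if and only if (A3) holds.

A nonzero mean, cluster centers or leading principal components may violate (A2). They can be included by conditioning.

**Corollary 4.** Assume (A1), and suppose that $X(I-\Pi_0)$ satisfies (A2) and (A3) for some orthogonal projection $\Pi_0$ of rank $o(n)$. Put $\theta_0=\Pi_0\theta$. Then
$$I_n=\mathbb E_{\theta_0}\min_G\Phi_n(G\mid\theta_0)+o(n).$$
Here $\Phi_n(\cdot\mid\theta_0)$ is the functional (1) on the range of $I-\Pi_0$, with $X\theta_0$ added to the known field $\omega$.

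## V. Derivation of the Results

### A. Regular channels

Call a channel *regular* if the label set is finite, $p(y\mid h)\ge c>0$, and $p(y\mid\cdot)$ is $C^2$ with bounded first and second derivatives. A regular channel may depend on $n$, on $X$, and on further observed variables attached to the input, as long as these bounds are uniform. Constants $C$ depend only on these bounds, the number of labels, $\kappa$ and $K$.

The core of the proof is the following case. Appendix B deduces Theorem 1 and Corollary 4 from it.

**Proposition 5.** The conclusion of Theorem 1 holds for regular channels if $XX^\top\preceq I_K$, $N\le\kappa n$, and (A2) and (A3) hold.

Write $\bar p(y\mid\omega)=\mathbb E_u\,p(y\mid\omega+u)$ and $g=\nabla_\omega\log\bar p(y\mid\omega)$.

**Lemma 6.** For a regular channel,
$$\nabla J(G)=\tfrac12\mathbb E[X^\top gg^\top X].\tag{2}$$
This gradient is continuous and decreasing in $G$, and $0\preceq\nabla J\preceq CT/n$.

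*Proof.* Up to a constant, $J=-\mathbb E\sum_y\bar p\log\bar p$. Increase $XGX^\top$ in a direction $\Delta$. By the heat equation, $\bar p$ changes at rate $\frac12\operatorname{tr}\Delta\nabla^2\bar p$. The covariance of $\omega$ decreases by $\Delta$, which applies $-\frac12\operatorname{tr}\Delta\nabla^2$ to the integrand. The terms containing $\nabla^2\bar p$ cancel, leaving $\frac12\mathbb E\sum_y\nabla\bar p^\top\Delta\nabla\bar p/\bar p$. This proves (2), and the bound follows because $g$ is bounded.

If $G\preceq G'$, we can write $\omega$ as $\omega'$ plus independent Gaussian noise. Then $g'=\mathbb E[g\mid X,\omega',y]$, and Jensen's inequality gives monotonicity. ∎

Every minimizer of $\Phi_n$ satisfies
$$G^{-1}=I+2n\nabla J(G).\tag{3}$$
Indeed, put $S=2n\nabla J(G)\succeq0$. By the first-order condition, $G$ minimizes the convex function $\mathcal K(\cdot)+\frac12\operatorname{tr}(S\,\cdot)$ over $0\prec G\preceq I$. The unconstrained minimizer $(I+S)^{-1}$ is feasible, so it equals $G$.

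We now add side information $W_S=S^{1/2}\theta+z$, with precision $S\succeq0$ and $z$ standard Gaussian. Let
$$f(k,S)=I(\theta;D_k,W_S),\qquad M(k,S)=\mathbb E\operatorname{Cov}(\theta\mid D_k,W_S),$$
and $\mathcal E(k,S)=f(k+1,S)-f(k,S)$. Precisions of independent observations add. Hence $M$ is decreasing in $S$, and $0\preceq M\preceq I$.

We use two standard identities for Gaussian channels [16]. The first is $\nabla_Sf=M/2$, with $M$ continuous. For $A\succeq0$ it gives
$$\tfrac12\operatorname{tr}A\,M(k,S+A)\le f(k,S+A)-f(k,S)\le\tfrac12\operatorname{tr}A\,M(k,S).\tag{4}$$
The second is
$$\frac d{ds}\operatorname{tr}M(k,S+sI)=-\mathbb E\|\operatorname{Cov}(\theta\mid D_k,W_{S+sI})\|_F^2 .\tag{5}$$

### B. The cavity field

The sensitivity of the posterior to weak side information is measured by
$$\Delta_\delta(k,S)=\frac1n\operatorname{tr}\,[M(k,S)-M(k,S+2\delta I)].$$

**Lemma 7.** In the setting of Proposition 5, for every $\eta>0$ there is $\gamma\in(0,1]$ with the following property. For each $\delta\in(0,1]$ and all sufficiently large $n$, every $k\le n$ and $S\succeq0$ with $\Delta_\delta(k,S)\le\gamma$ satisfy
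$$|\mathcal E(k,S)-J(M(k,S))|\le\eta .$$

*Proof.* Below, $o(1)$ refers to $n\to\infty$ at fixed $\delta$. It is uniform in $k$, $S$, unit vectors and bounded frequencies.

Let $\mathcal D=(D_k,W_S)$, $m=\mathbb E[\theta\mid\mathcal D]$, $M=M(k,S)$ and $M^\circ=M(k,S+2\delta I)$. Add a weak observation
$$U=\theta+\sigma z,\qquad \sigma^{-2}\in[\delta/2,\delta],$$
with a new standard Gaussian $z$. Let $m^+$ and $C^+$ be the posterior mean and covariance given $\mathcal D^+=(\mathcal D,U)$. By (5), we can choose $\sigma$ so that
$$\mathbb E\|C^+\|_F^2\le2N/\delta .\tag{6}$$

Fix a unit vector $\nu\in\mathbb R^K$. For a fresh input put $x=X^\top\nu$, and let $x'$ be an independent copy. Then $|x|\le1$ and $\mathbb E\,xx^\top\preceq\kappa I/n$. By Cauchy–Schwarz,
$$\mathbb E|x\cdot x'|^3\le\sqrt{\kappa\varepsilon_n}/n .\tag{7}$$
Define
$$h=x\cdot(\theta-m),\qquad h^+=x\cdot(\theta-m^+),$$
$$v=x^\top Mx,\qquad v^+=x^\top C^+x,\qquad v^\circ=x^\top M^\circ x .$$
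Since $M\succeq\mathbb EC^+\succeq M^\circ$, each of $\mathbb E(h-h^+)^2$, $\mathbb E(v-v^\circ)$ and $\mathbb E(v^+-v^\circ)$ is at most $\kappa\gamma$.

*Step 1: the variance is nearly deterministic.* For $0\preceq A\preceq\kappa I$, let $i(A)$ be the information about $\theta$ in a further observation of precision $\delta A/\kappa$, given the realized value of $\mathcal D^+$. The Gaussian maximum-entropy bound and (4) give
$$i(A)\le\frac\delta{2\kappa}\operatorname{tr}AC^+,\qquad \mathbb E\,i(A)\ge\frac\delta{2\kappa}\operatorname{tr}AM^\circ .$$
Appendix A shows that, for $|s|$ below a constant,
$$\log\mathbb E\,e^{s(i(A)-\mathbb Ei(A))}\le Cs^2n .\tag{8}$$
Therefore, for any deterministic set $\mathcal A_0$ of $e^{o(n)}$ such matrices,
$$\mathbb E\max_{A\in\mathcal A_0}\operatorname{tr}A(M^\circ-C^+)\le o(n).\tag{9}$$

Consider the family $\mathcal A$ of matrices $A_\psi=n\,\mathbb E[\psi(x)xx^\top]$ with $0\le\psi\le1$. They satisfy $0\preceq A_\psi\preceq\kappa I$. The linear map $\psi\mapsto A_\psi$, from $L^2$ to matrices with the Frobenius norm, has Gram kernel $n^2(x\cdot x')^2$. The fourth powers of its singular values thus sum to at most $n^3\varepsilon_n$.

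For fixed $r>0$, at most $n\varepsilon_n/r^4=o(n)$ singular values exceed $r\sqrt n$. So $\mathcal A$ lies within $r\sqrt n$ of a subspace of dimension $o(n)$, and inside a ball of radius $\kappa\sqrt N$. It therefore contains a $4r\sqrt n$-net of size $e^{o(n)}$. By (6) and (9),
$$n\,\mathbb E(v^\circ-v^+)_+=\mathbb E\sup_{A\in\mathcal A}\operatorname{tr}A(M^\circ-C^+)\le o(n)+Crn/\sqrt\delta .$$
Since $r$ is arbitrary, $\mathbb E(v^\circ-v^+)_+=o(1)$. Combining this with the bounds on the means gives
$$\mathbb E|v^+-v|\le2\kappa\gamma+o(1).\tag{10}$$

*Step 2: deconvolution.* Fix $t\in\mathbb R$ and put
$$a=\mathrm it\sigma,\qquad \zeta_x=\exp\!\big(a\,x\cdot z-a^2|x|^2/2\big).$$
The product $e^{\mathrm ith}\zeta_x$ depends on $\theta$ and $z$ only through $U$, so it is a function of $x$ and $\mathcal D^+$. Since $\sigma\,x\cdot z=x\cdot(U-m^+)-h^+$, we have
$$\mathbb E[h^+\mid x,\mathcal D^+]=0,\qquad \mathbb E[h^+\sigma\,x\cdot z\mid x,\mathcal D^+]=-v^+ .$$
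Also $\zeta_x-a\partial_a\zeta_x=(1-a\,x\cdot z+a^2|x|^2)\zeta_x$. For any $\psi=\psi(x,\mathcal D)$ with $|\psi|\le1$, these facts give the exact identity
$$\mathbb E\big[\psi\,h^+e^{\mathrm ith}(\zeta_x-a\partial_a\zeta_x)\big]=\mathrm it\,\mathbb E\big[\psi\,v^+e^{\mathrm ith}\zeta_x\big].\tag{11}$$

We show that both factors involving $\zeta_x$ can be replaced by one. Expand $\zeta_x=\sum_ja^jH_j(x)/j!$ in Hermite polynomials of $x\cdot z$, so that
$$\mathbb E_z[H_j(x)H_l(x')]=\delta_{jl}\,j!\,(x\cdot x')^j .$$
The remainder $\rho_x=\zeta_x-a\partial_a\zeta_x-1$ contains only orders $j\ge2$, and $\zeta_x-1$ only orders $j\ge1$. With a constant $c_a$ depending on $|a|$,
$$|\mathbb E_z\rho_x\bar\rho_{x'}|\le c_a(x\cdot x')^2,\qquad |\mathbb E_z(\zeta_x-1)(\bar\zeta_{x'}-1)|\le c_a|x\cdot x'| .$$
The coefficient $\psi e^{\mathrm ith}$ does not depend on $z$. Expanding the squares therefore gives
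$$\mathbb E\big|\mathbb E_x[\psi e^{\mathrm ith}\rho_x\,x]\big|^2\le c_a\mathbb E|x\cdot x'|^3,$$
$$\mathbb E\big\|\mathbb E_x[\psi e^{\mathrm ith}(\zeta_x-1)\,xx^\top]\big\|_F^2\le c_a\mathbb E|x\cdot x'|^3 .$$
Both bounds are $o(1/n)$ by (7). In (11), the first vector is paired with $\theta-m^+$, whose mean squared norm is at most $N$. The second matrix is paired with $C^+$, which obeys (6). By Cauchy–Schwarz,
$$\mathbb E\big[\psi\,(h^+-\mathrm itv^+)e^{\mathrm ith}\big]=o(1),\tag{12}$$
uniformly in $\psi$.

Let $\varphi(t)=\mathbb E[e^{\mathrm ith}\mid x,\mathcal D]$, so that
$$\varphi'(t)+tv\varphi(t)=\mathrm i\,\mathbb E[(h-\mathrm itv)e^{\mathrm ith}\mid x,\mathcal D].$$
Choose $\psi$ to cancel the phase of this quantity. Then (10), (12) and the bound on $h-h^+$ give
$$\mathbb E|\varphi'(t)+tv\varphi(t)|\le\sqrt{\kappa\gamma}+2\kappa\gamma|t|+o(1).$$
Integrate this differential inequality from $\varphi(0)=1$. For each $\xi=t\nu\in\mathbb R^K$ we obtain
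$$\mathbb E\Big|\,\mathbb E[e^{\mathrm i\xi\cdot X(\theta-m)}\mid X,\mathcal D]-e^{-\xi^\top XMX^\top\xi/2}\Big|\le C_\xi\sqrt\gamma+o(1),\tag{13}$$
where $C_\xi$ does not depend on $\delta$.

*Step 3: the predictive entropy.* Given $X$, the field $X\theta$ is exactly $\mathcal N(0,XX^\top)$. Multiply the expression inside (13) by $e^{\mathrm i\xi\cdot Xm}$, average over $\mathcal D$, and divide by the Gaussian factor. This yields
$$\mathbb E\Big|\,\mathbb E[e^{\mathrm i\xi\cdot Xm}\mid X]-e^{-\xi^\top X(I-M)X^\top\xi/2}\Big|\le e^{|\xi|^2/2}C_\xi\sqrt\gamma+o(1).\tag{14}$$

Consider functions on $\mathbb R^K$ with given sup and Lipschitz bounds. On any cube they can be approximated, to any accuracy, by uniformly bounded trigonometric polynomials with a common finite set of frequencies. To see this, cut off, periodize and take Fejér means. All fields here have mean squared norm at most $K$, so the complement of a large cube contributes little.

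Now $\mathcal E(k,S)$ is the mean entropy of the predictive distribution $\mathbb E[p(\cdot\mid X\theta)\mid X,\mathcal D]$, minus the noise entropy. By (13), we may replace this distribution with $\bar p(\cdot\mid Xm)$, computed at $G=M$. By (14), we may then replace $Xm$ with $\omega$. The result is $J(M)$. The total error is at most $\eta$ when $\gamma$ is small, independently of $\delta$, and $n$ is large. ∎

### C. Order-preserving interpolation

We now prove Proposition 5. Define the secant slope
$$B(G,M)=2\int_0^1\nabla J\big((1-\tau)G+\tau M\big)\,d\tau .$$
By Lemma 6, $B$ is decreasing in both arguments and $0\preceq B\preceq CI/n$. Moreover,
$$J(M)-\tfrac12\operatorname{tr}B(G,M)M=J(G)-\tfrac12\operatorname{tr}B(G,M)G .\tag{15}$$
This identity takes the place of any convexity property of $J$.

Given $s\ge0$ and $G$, remove the samples one at a time while adding side information:
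$$S_n=sI,\qquad M_k=M(k-1,S_k),\qquad S_{k-1}=S_k+B(G,M_k).\tag{16}$$
Telescoping gives
$$f(n,sI)-f(0,S_0)=\sum_{k=1}^n\Big\{\mathcal E(k-1,S_k)-\big[f(k-1,S_{k-1})-f(k-1,S_k)\big]\Big\}.$$

Fix $\eta$, take $\gamma$ from Lemma 7, and write $\Delta_k=\Delta_\delta(k-1,S_k)$. For large $n$, the first term in the braces is within $\eta+C\Delta_k/\gamma$ of $J(M_k)$. This follows from Lemma 7 when $\Delta_k\le\gamma$, and from boundedness otherwise. By (4), the square bracket is within $C\Delta_k$ of $\frac12\operatorname{tr}B(G,M_k)M_k$.

We have $f(0,S_0)=\frac12\log\det(I+S_0)$ and $|f(n,sI)-I_n|\le sN/2$. Using (15), we arrive at the sum rule
$$\Big|I_n-\tfrac12\log\det(I+S_0)+\tfrac12\operatorname{tr}S_0G-nJ(G)\Big|\le\eta n+sN+\frac C\gamma\sum_k\Delta_k .\tag{17}$$

To control the last term, let $G=G^s$ be any family that is decreasing in $s$. Since $M(k,\cdot)$ and $B$ are decreasing, induction in (16) shows
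$$S_k^{\,s+2\delta}\succeq S_k^{\,s}+2\delta I .$$
Hence
$$n\Delta_k^s\le\operatorname{tr}M(k-1,S_k^s)-\operatorname{tr}M(k-1,S_k^{s+2\delta}).$$
Sum over $s\in\{0,2\delta,\dots,2\delta(L-1)\}$. The right side telescopes to at most $N$ for each $k$. So one of these values of $s$ satisfies $\sum_k\Delta_k^s\le N/L$. With $\delta=L^{-2}$, the right side of (17) is then at most
$$\eta n+\frac{Cn}{\gamma L}.\tag{18}$$

Finally, maximizing over $S_0$ shows that
$$\tfrac12\log\det(I+S_0)-\tfrac12\operatorname{tr}S_0G\le\mathcal K(G),\tag{19}$$
with equality when $G=(I+S_0)^{-1}$.

*Upper bound.* Take $G^s$ constant and equal to a minimizer of $\Phi_n$. By (17) and (19), $I_n$ exceeds $\min\Phi_n$ by at most (18).

*Lower bound.* Let $\Psi_s(G)=(I+S_0)^{-1}$, with $S_0$ obtained from (16). This map is continuous, increasing in $G$ and decreasing in $s$. Its iterates from $G=I$ decrease to a fixed point $G^s\succ0$, and $G^s$ is decreasing in $s$. For this family, (19) is an equality. Thus $I_n$ is within (18) of $\Phi_n(G^s)\ge\min\Phi_n$.

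Letting $n\to\infty$, then $L\to\infty$, then $\eta\to0$ proves Proposition 5. ∎

### D. Learning curves

We prove Theorem 2. The samples are independent given $\theta$, so the information in a fresh sample decreases when more data are known. Hence
$$\frac{I_{n+j}-I_n}j\le\mathcal E_n\le\frac{I_n-I_{n-j}}j .$$
Apply Theorem 1 at the three sample sizes. Evaluating $\Phi_n$ at $G_{n+j}$ and at $G_{n-j}$ gives (a).

For (b), assume $|w|\le1$ and fix $|\tau|\le1/4$. Define a degraded label
$$\tilde y\sim\mathrm{Bernoulli}\big(\tfrac13+\tau w(y)\big),$$
with single-sample information $\tilde J$. Let $I(k,j)$ be the information in $k$ ordinary and $j$ degraded samples.

Apply Theorem 1 to the channel that returns $y$ or $\tilde y$ according to an observed coin. Each sample carries bounded information (Appendix B), so the fluctuation of the two counts costs $O(\sqrt n)$. For $j=\lfloor\eta n\rfloor$ and $k\in\{n-j,n\}$, we get
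$$I(k,j)=\min_G\,[\mathcal K+kJ+j\tilde J]+o(n).$$
As before, $\tilde{\mathcal E}=I(n,1)-I(n,0)$ satisfies
$$\frac{I(n,j)-I(n,0)}j\le\tilde{\mathcal E}\le\frac{I(n-j,j)-I(n-j,0)}j .$$
Therefore
$$\tilde J(G')-o(1)\le\tilde{\mathcal E}\le\tilde J(G_{n-j})+o(1),$$
where $G'$ minimizes $\Phi_n+j\tilde J$.

The matrices $G'$ and $G_{n\pm j}$ minimize $\Phi_n$ up to $O(\eta n)$. The functions $J$ and $\tilde J$ are equicontinuous for the distance $\|\cdot\|_F/\sqrt n$. For regular channels this follows from $\|\nabla J\|_F\le C/\sqrt n$, and in general from the uniform approximation in Appendix B. Let $\eta\to0$ slowly. Stability then gives $\mathcal E_n-J(G_n)\to0$ and $\tilde{\mathcal E}-\tilde J(G_n)\to0$.

Let $\pi$ and $\pi'$ be the two predictions in (b), and let $H_2$ be the binary entropy. The last limit says that
$$\mathbb EH_2(\tfrac13+\tau\pi)-\mathbb EH_2(\tfrac13+\tau\pi')\to0\qquad(|\tau|\le\tfrac14).$$
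All derivatives of $H_2$ of order at least two are nonzero at $1/3$, and $\mathbb E\pi=\mathbb E\pi'$. Along any subsequence on which both laws converge, their limits on $[-1,1]$ therefore have the same moments and coincide. ∎

## VI. Application to Concrete Models

### A. Linear regression and two-layer networks

For $K=1$ and $y=x\cdot\theta+z$, we have $J(G)=\frac12\mathbb E\log(1+x^\top Gx)$. The stationarity condition becomes
$$G^{-1}=I+n\,\mathbb E\Big[\frac{xx^\top}{1+x^\top Gx}\Big].$$
This is the susceptibility equation of [1], with $G=\chi_w/n$ and the factor $d^{-1/2}$ absorbed into $x$.

Theorems 1 and 2 apply equally to phase retrieval, to the noiseless committee machine $y=\operatorname{sign}\sum_a\operatorname{sign}(w_a\cdot x)$, and to $y=F(w_1\cdot x,\dots,w_K\cdot x)+z$ for any $F$ that is square-integrable under the Gaussian measure. In these models the assumptions read
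$$\kappa^{-1}\le|x|^2\le1,\qquad n\,\mathbb E\,xx^\top\preceq\kappa I,\qquad n\,\mathbb E(x\cdot x')^4\to0 .$$

As a check, suppose that $x\in\mathbb R^d$ is an isotropic unit vector, and let $\mathcal K_K$ denote $\mathcal K$ in dimension $K$. Jensen's trace inequality gives $\mathcal K(G)\ge d\,\mathbb E\,\mathcal K_K(XGX^\top)$. The minimum is therefore attained at $G=V\otimes I_d$, and (1) reduces to a $K\times K$ replica potential, as for Gaussian inputs [5].

### B. Input distributions

*Mixtures.* Let $x=\Sigma^{1/2}s$, with $s$ uniform on the unit sphere of $\mathbb R^d$ and $n\le\kappa d$. Let $\Sigma$ be an independent random matrix with any law on $\kappa^{-1}I\preceq\Sigma\preceq I$. Then $\mathbb E(x\cdot x')^4\le3/d^2$, so the theorems apply. The mixture may have infinitely many non-commuting components, and the posterior variance in general varies from one input to another. Corollary 4 allows cluster centers spanning $o(n)$ dimensions.

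*Finite pools of inputs.* Let $x$ be uniform on given vectors $x_1,\dots,x_{n_0}$ satisfying (A1) and (A2). Then
$$\varepsilon_n\le\frac n{n_0}+\kappa\max_{i\ne j}(x_i\cdot x_j)^2 .$$
The VGA computed with empirical averages is thus asymptotically exact for inputs drawn from any large pool with small pairwise overlaps, with labels generated by the model. For a finite pool, the assumptions can be checked directly from the inputs.

## VII. Summary and Conclusion

We have proved that the VGA gives the Bayes-optimal free energy and learning curve of multi-index models for general input distributions and likelihoods. For inputs with bounded norm and covariance, a single fourth moment of the overlap decides whether it is exact for all channels. Its stationary points are ranked by the value of $\Phi_n$.

The matched prior and likelihood are essential to our argument. We make no claim about misspecified models or empirical risk minimization, where replica symmetry can break. We also give no rate of convergence and keep the number of hidden units fixed. Extending the cavity lemma to growing width is a natural next step.

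## Appendix A: Concentration of the information density

We prove (8). Fix $k\le n$ and $S\succeq0$, and put $G_S=(I+S)^{-1}$ and $m_0=\mathbb E[\theta\mid W_S]$. We can write
$$m_0=(I-G_S)^{1/2}z_1,\qquad \theta=m_0+G_S^{1/2}z_2,$$
with independent standard Gaussians $z_1,z_2$. The logarithm of the ratio of posterior to prior density, evaluated at $\theta$, is
$$\iota_S=-\tfrac12\log\det G_S+\tfrac12|\theta|^2-\tfrac12|z_2|^2+\Lambda,$$
$$\Lambda=\sum_i\log p(y_i\mid X_i\theta)-\log\mathbb E_z\prod_ip\big(y_i\mid X_i(m_0+G_S^{1/2}z)\big).$$

Let $\Lambda^{(i)}$ be the same expression without sample $i$. Then $|\Lambda-\Lambda^{(i)}|\le\log(1/c)$. Given $(\theta,m_0)$ the samples are independent. By the bounded-differences inequality, $\Lambda$ is sub-Gaussian around $\bar\Lambda=\mathbb E[\Lambda\mid\theta,m_0]$ with variance proxy $Cn$.

The score $\nabla\log p(y_i\mid X_i\theta)$ has conditional mean zero. Hence
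$$\nabla_\theta\bar\Lambda=\sum_i\mathbb E\big[X_i^\top\nabla\log p(y_i\mid X_i\theta)\,(\Lambda-\Lambda^{(i)})\,\big|\,\theta,m_0\big].$$
This has the form $\sum_i\mathbb E[X_i^\top b_i\mid\theta,m_0]$ with bounded vectors $b_i$. So does $\nabla_{m_0}\bar\Lambda$, where $b_i$ is minus the posterior mean of the score. By (A2), both gradients have norm at most $Ck\sqrt{\kappa/n}\le C\sqrt n$. Gaussian concentration makes $\bar\Lambda$ sub-Gaussian with variance proxy $Cn$.

The two squares in $\iota_S$ are $\chi^2_N$ variables, and $N\le\kappa n$. Hölder's inequality now gives the bound (8) for $\iota_S$, uniformly in $k$ and $S$. With $S^+=S+\sigma^{-2}I$, we have
$$i(A)=\mathbb E[\iota_{S^++\delta A/\kappa}-\iota_{S^+}\mid\mathcal D^+].$$
The Jensen and Cauchy–Schwarz inequalities give (8). ∎

## Appendix B: Proofs of Theorem 1 and Corollary 4

**Arbitrary dimension.** Let the channel be regular, and assume $XX^\top\preceq I_K$, (A2) and (A3). Write $Y=(y_i)$ and $\mathbf X=(X_i)$. Adding the noise entropy to both sides, we must show
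$$H(Y\mid\mathbf X)=\min_G\,[\mathcal K(G)+nH(y\mid X,\omega)]+o(n).$$

Fix $r>0$, and let $\Pi$ project onto the eigenspaces of $T$ with eigenvalue at least $r$. Its rank is at most $nK/r$. Define a truncated model by replacing each $X_i(I-\Pi)\theta$ with an independent Gaussian of the same covariance, absorbed into the channel. The new channel is regular. Assumption (A3) persists, because
$$\mathbb E(x^\top\Pi x')^4=\big|\Pi^{\otimes4}\,\mathbb Ex^{\otimes4}\big|^2\le\mathbb E(x\cdot x')^4 .$$
So Proposition 5 applies to the truncated model.

Given $\mathbf X$, let $\Gamma$ be the joint covariance of the replaced fields and $\Gamma_d$ its block-diagonal part. Then $\mathbb E\|\Gamma-\Gamma_d\|_F^2\le rnK$. The Powers–Størmer inequality [17] bounds $\|\Gamma^{1/2}-\Gamma_d^{1/2}\|_F^2$ by the trace norm of $\Gamma-\Gamma_d$. Hence
$$\mathbb E\|\Gamma^{1/2}-\Gamma_d^{1/2}\|_F^2\le nK\sqrt r .$$
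The two models can thus be coupled so that their labels differ with average probability at most $Cr^{1/4}$. By Fano's inequality, their label entropies per sample differ by an amount that vanishes with $r$.

The truncated functional is the original one restricted to matrices of the form $\tilde G=\Pi G\Pi+I-\Pi$. Let $G$ be an unrestricted minimizer. By (3), $G=(I+S)^{-1}$ with $0\preceq S\preceq CT$. Then
$$\|(I-G)(I-\Pi)\|\le\|S(I-\Pi)\|\le C\sqrt r,$$
so $\|G-\tilde G\|\le C\sqrt r$ in operator norm. Since $\operatorname{tr}\nabla J\le C$, we get $|J(G)-J(\tilde G)|\le C\sqrt r$. Also $\mathcal K(\tilde G)\le\mathcal K(G)$, because relative entropy decreases under marginalization. The two minima thus differ by at most $Cn\sqrt r$. Let $n\to\infty$ and then $r\to0$.

**Arbitrary channels.** By (A1), the density of $h=X\theta$ given $X$ is at most $\kappa^{K/2}$ times the standard Gaussian density. Conditional mutual information is a minimum of expected divergences over reference kernels. So this domination also bounds $I(h;y\mid X)$ and $I(h;y\mid y',X)$, for any function $y'$ of $y$, by $\kappa^{K/2}$ times their values for standard Gaussian $h$.

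Because $I(h;y)<\infty$, there is a finite quantization $y'$ with $I(h;y\mid y')\le\eta$ for standard Gaussian $h$. Replacing $y$ by $y'$ changes $I_n/n$ by at most $\kappa^{K/2}\eta$, by conditional independence of the labels. It changes $J(G)$ by at most the same amount, uniformly in $G$.

Next, mollify the finite channel and mix it with the uniform distribution. This gives a regular channel whose label can be coupled to $y'$ with arbitrarily small mismatch probability, uniformly in $X$. By Fano's inequality, $I_n/n$ and $J$ again change arbitrarily little, uniformly in $n$ and $G$. This proves Theorem 1. It also shows that $J$ is continuous, so the minimum of $\Phi_n$ exists. ∎

**Corollary 4.** For a regular channel, condition on $\theta_0$. The shifted channel $p(\cdot\mid h+X\theta_0)$ is regular with the same bounds. Hence the formula holds for $I(\theta;D_n\mid\theta_0)$, uniformly in $\theta_0$.

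It remains to bound $I(\theta_0;D_n)$. Reveal $\theta-\theta_0$, and observe $\theta_0$ in Gaussian noise of variance $\sigma^2$. By (2), each sample then carries information at most $C\sigma^2$. Therefore
$$I(\theta_0;D_n)\le\tfrac12\operatorname{rank}(\Pi_0)\log(1+\sigma^{-2})+Cn\sigma^2 ,$$
which is $o(n)$ if $\sigma\to0$ slowly. For a general channel, the approximation errors above are bounded uniformly in $G$ for each $\theta_0$, and their averages over $\theta_0$ obey the same estimates. ∎

## Appendix C: Proof of Theorem 3

Here $J(G)=\frac12\mathbb E\log\det(I+XGX^\top)$. Let $G$ be a minimizer of $\Phi_n$. As in (3), $G=(I+S)^{-1}$ with
$$S=n\,\mathbb E[X^\top(I+XGX^\top)^{-1}X]\preceq T .$$
Put
$$A_k=I+\sum_{i\le k}X_i^\top X_i+(1-k/n)S,\qquad R_k=(A_k-S/n)^{-1}\preceq I\quad(k<n),$$
and $F_k=\frac12\mathbb E\log\det A_k$. Then $F_n=I_n$ and $F_0=\mathcal K(G)+\frac12\operatorname{tr}SG$. The increments are
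$$F_{k+1}-F_k=\tfrac12\mathbb E\log\det(I+XR_kX^\top)-\tfrac12\mathbb E\log\det(I+R_kS/n).$$

Expand the first term around $G$. On $0\preceq V\preceq I$, the second derivative of $\log\det(I+V)$ in a direction $\Delta$ is at most $-\|\Delta\|_F^2/4$. In the second term use $\log(1+t)\ge t-t^2/2$ and $\operatorname{tr}S^2\le\kappa Kn$. The terms linear in $R_k$ cancel, and summing over $k$ gives
$$\Phi_n(G)-I_n\ge\frac1{16}\sum_{k<n}\mathbb E\|X(R_k-G)X^\top\|_F^2-C .\tag{20}$$

Let $\nu$ attain the maximum in (A3), and put $x=X^\top\nu$ and $x_1=X_1^\top\nu$. The $k$-th summand is at least $\mathbb E\operatorname{Var}(x^\top R_kx\mid x)$. The projections of $x^\top R_kx$ onto the individual samples are orthogonal, so this is at least $k\,\mathbb E\operatorname{Var}(b\mid x)$, where
$$b=\mathbb E_R\big[x^\top RX_1^\top(I+X_1RX_1^\top)^{-1}X_1Rx\big]$$
and $R$ is $R_k$ with the first sample removed.

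By (A2), $\mathbb E[b\mid x]\le\kappa/n$. By Jensen's inequality, $b\ge\frac12(x^\top\bar Rx_1)^2$ with $\bar R=\mathbb ER\succeq(1+2\kappa)^{-1}I$. Writing $\tau=\mathbb Ex^{\otimes4}$, we have
$$\mathbb E(x^\top\bar Rx_1)^4=\langle\tau,\bar R^{\otimes4}\tau\rangle\ge(1+2\kappa)^{-4}\,\varepsilon_n/n .$$
The $k$-th summand is therefore at least $k\,(c\,\varepsilon_n/n-\kappa^2/n^2)$. Inserting this into (20) proves the theorem. ∎
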